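\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{{\cal I}}
\newcommand{\p}{{\bf p}}
\newcommand{\s}{{\sf s}}
\newcommand{\T}{^{\sf T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\up}{|{\uparrow}\rangle}
\newcommand{\dn}{|{\downarrow}\rangle}
\allowdisplaybreaks

\begin{document}
\begin{titlepage}
\begin{center}
\large\bf Radiative Mass Shift of Fermions in a Constant Nonabelian Field
in 2+1 Dimensions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}
\begin{abstract}
Fermions are studied in the constant nonabelian solution of the
topologically massive $SU(2)$ theory in $2+1$ dimensions. The one-loop
energy shift of both quark branches is found in closed form for every quark
mass and is shown to be independent of the gauge parameter. For arbitrary
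isospin, the shift is calculated at both mass values that make the fermion
classically massless. Contrary to an earlier conclusion, the quark with
$m=\theta/4$ does not stay massless. The shift at a massless point vanishes
in exactly one case, a single adjoint Majorana fermion with $m=-\theta$,
which is the goldstino of the ${\cal N}=1$ supersymmetric theory.
\end{abstract}
\vfill
\end{titlepage}

The topologically massive gauge theory \cite{DJT} has constant nonabelian
solutions that need no external current \cite{ZP1}, so radiative effects in
them can be studied consistently with gauge invariance. Zhukovsky and Peskov
\cite{ZP2} calculated the quark mass operator in such a field at the single
mass value $m=\theta/4$, where $\theta$ is the Chern-Simons mass. They found
that its average vanishes, concluded that the quark stays massless at one
loop, and related this to supersymmetric quantum mechanics. The later
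calculations of fermion mass shifts known to us concern other backgrounds,
such as abelian-like fields (see the review \cite{rev}) and plane waves
\cite{Par}. In this paper, we find the quark energy shift for all masses,
equations (\ref{shift}) and (\ref{Phi}), and the shift at the massless points
for all isospins, equation (\ref{delta}). This corrects the conclusion of
\cite{ZP2} and allows us to determine when a fermion does stay massless.

We take $N>0$ Dirac multiplets of mass $m$ and isospin $j\ge\frac12$, with
generators $T^a$. For integer $j$, a Majorana multiplet counts as
$N=\frac12$. Quarks have $j=\frac12$. By parity we may assume $\theta>0$. In
Euclidean space, let $\Pi=-i\partial+X^aT^a$, where $X^a=g{\cal A}^a$, and
let $B=-i\,\Pi\times\Pi$ be the dual field tensor. The action is
\begin{equation}
{\cal S}=\frac1{g^2}\left(\frac12\int\! B^a\!\cdot\!B^a-2\alpha W\right)
+i\!\int\!\bar\psi\,(\sigma\cdot\Pi-\alpha\mu)\,\psi,\qquad
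\alpha=\frac{i\theta}2,\quad \mu=\frac{2m}\theta ,
\label{action}
\end{equation}
where the Chern-Simons functional $W$ is defined by $\delta W/\delta X=B$.
From now on momenta and potentials are measured in units of $\alpha$. A pole
at $p^2=y^2$ then describes the branch $\eps^2=\p^2+m_{\rm eff}^2$ with
$m_{\rm eff}=\theta y/2$, where $\p$ is the spatial momentum.

For $X^a_i=x\delta^a_i$ we have $B=x^2T$, and the action density is
$(\alpha^4/g^2)(\frac32x^4-2x^3)$. Its stationary point $x=1$ is the solution
of \cite{ZP1,ZP2}, whose four sign choices differ by color rotations. This
field is complex and unstable. As in those papers, all our statements refer
to the loop expansion about it. The field is invariant under simultaneous
space and color rotations, so that isospin adds to spin, as it does for a
monopole \cite{JR}. We denote their sum by $J$ and call its projection on the
Euclidean momentum the helicity.

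The Dirac operator in this field is $\Lambda(p)=\sigma\cdot(p+T)-\mu$. Put
$$
\ell=j+\tfrac12,\qquad \nu=\mu+\tfrac12,\qquad r_h^2=\ell^2-h^2 ,
$$
and direct $p$ along the third axis. On the two states $\up,\dn$ with
helicity $h$ and $\sigma_3=\pm1$, this operator and the Green's function
$S=\Lambda^{-1}$ are
\begin{equation}
\Lambda=\begin{pmatrix}p+h-\nu&r_h\\ r_h&-p-h-\nu\end{pmatrix},\qquad
S=\frac{\Lambda+2\nu}{p^2+2hp+\ell^2-\nu^2}.
\label{block}
\end{equation}
For $h=\pm\ell$ only one of the two states exists, and $r_h=0$. Hence the
spectrum is $y=-h\pm(h^2+\nu^2-\ell^2)^{1/2}$ for $|h|<\ell$, together with
$y=\pm(\nu-\ell)$. Massless modes occur exactly when $\nu=\pm\ell$, that is,
when $m$ equals
\begin{equation}
m_0=j\theta/2\qquad\mbox{or}\qquad m_0=-(j+1)\theta/2 .
\label{m0}
\end{equation}
For quarks we recover the two branches of \cite{ZP1},
\begin{equation}
y_1=|b|,\qquad y_2=\sqrt{b(b+2)-i0},\qquad
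b=\mu-\tfrac12=\frac2\theta\Big(m-\frac\theta4\Big).
\label{y}
\end{equation}

We next find the propagator of the gluon fluctuation $v$. Let
$(\s_i)_{kl}=-i\eps_{ikl}$ be the spin-one matrices, let $\Pi_x=k+xT$ act in
the adjoint representation, and write $\Pi\T v=\Pi\cdot v$. The first
variation of $B$ is $-\s\cdot\Pi_x\,v$, and
$(\s\cdot\Pi_x)^2=\Pi_x^2-\Pi_x\Pi_x\T-x^2\,\s\cdot T$. The second variation
of $B$ contributes another $-x^2\,\s\cdot T$ to the Hessian of
(\ref{action}), which is therefore
\begin{equation}
H(x)=\Pi_x^2-\Pi_x\Pi_x\T-2x^2\,\s\cdot T+2\,\s\cdot\Pi_x .
\label{H}
\end{equation}
The background gauge-fixing term adds $\xi^{-1}\Pi\Pi\T$, where now
$\Pi=\Pi_1$, and the ghost operator is $\Pi\cdot\Pi_x$. At $x=1$ the terms
with $\s\cdot T$ cancel, as they are known to do in the zero-dimensional
reduction of this theory \cite{fuzzy}. For $\xi=1$ we are left with
$K=k^2+2k\cdot J+2$ for gluons and $K_0=k^2+2k\cdot T+2$ for ghosts. Since
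$\Pi$ conserves helicity, $K\Pi=\Pi K_0$, and the propagator in any gauge is
\begin{equation}
D=\sum_{n=-2}^2G_n{\cal P}_n+(\xi-1)\,\Pi K_0^{-2}\Pi\T,\qquad
G_n(k)=\frac1{k^2+2nk+2},
\label{D}
\end{equation}
where ${\cal P}_n$ projects on helicity $n$. The propagator printed in
\cite{ZP2} lacks the ghost poles $G_{\pm1}$ required by $K\Pi=\Pi K_0$, and
we do not use it.

The term $G_0$ describes a tachyon. We give $\theta$ and $m$ a common
infinitesimal positive phase, which for tachyons is the Feynman rule
$m_{\rm eff}^2\to m_{\rm eff}^2-i0$. The spin algebra is done in three
dimensions, and the resulting scalar integrals are regularized dimensionally.
We define the loop integral $\I$ by
$$
\frac{g^2}{\alpha^4}\int\!\frac{d^3k}{(2\pi)^3}\,f(k/\alpha)=\lambda\,\I[f],
\qquad \lambda=\frac{g^2}{2\pi\theta}.
$$
If $f$ is an even rational function of the length $k$, we extend the radial
integral to the whole axis and obtain
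\begin{equation}
\I[f]=\sum_{u\ne0}\sgn({\rm Im}\,\alpha u)\,
\mathop{\rm Res}_{k=u}k^2f(k).
\label{I}
\end{equation}
The sign equals $\sgn{\rm Re}\,u$, or $-\sgn{\rm Im}\,u$ if $u$ is imaginary.
We apply (\ref{I}) term by term. Opposite helicities are related by
$k\to-k$ and contribute equally. With
$$
w=-i\sqrt2
$$
we have $\I[\varphi G_0]=w\varphi(w)$ for any even Laurent polynomial
$\varphi$, while for $n=1,2$
\begin{equation}
\I[k^qG_n]=2-4n^2,\ \ 2n,\ \ -1,\ \ 0,\ \ \tfrac12,\ \ -\tfrac n2
\qquad\mbox{for}\quad q=1,0,-1,-2,-3,-4.
\label{mom}
\end{equation}

We now turn to the mass operator. At one loop the background itself is
shifted, and by symmetry $\langle v^a_i\rangle=\lambda\tau\delta^a_i$. This
tadpole term was not included in \cite{ZP2}. The inverse fermion propagator
is $\Lambda+M$, where
\begin{equation}
M(p)=\lambda\,[\tau\,\sigma\cdot T-E(p)],\qquad
E(p)=\I\big[\Gamma_A\,S(p-k)\,\Gamma_{A'}\,D_{AA'}(k)\big],
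\label{M}
\end{equation}
and $\Gamma_A$ are the nine matrices $\sigma_iT^a$.

The shifts of the poles do not depend on $\xi$. This is expected from the
Nielsen identities \cite{Nie}, and we verify it directly. A gauge
transformation of the background gives
$e^{-i\omega}\Pi e^{i\omega}=\Pi+v_1+v_2+\dots$, with $v_1=i[\Pi,\omega]$ and
$v_2=-\frac12[[\Pi,\omega],\omega]$. The last term of (\ref{D}) is
$\langle v_1v_1\rangle$ if $\omega$ has the covariance $(\xi-1)K_0^{-2}$. The
transformed field solves the classical equations, so that
${\cal S}''v_2+\frac12{\cal S}'''v_1v_1=0$. The average $\langle v_2\rangle$
is a constant multiple of $\delta^a_i$ and obeys the gauge condition, and the
ghost and fermion loops do not contain $\xi$. Hence $\langle v_2\rangle$ is
the $\xi$-dependent part of the tadpole, and the $\xi$-dependent part of $M$
is
$$
\big\langle-\tfrac12[[\Lambda,\omega],\omega]
+[\Lambda,\omega]S[\Lambda,\omega]\big\rangle
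=\big\langle\tfrac12(\Lambda\omega^2+\omega^2\Lambda)
-\Lambda\omega S\omega\Lambda\big\rangle .
$$
It vanishes between left and right solutions of the Dirac equation. We
therefore set $\xi=1$.

The second derivative of $\frac32x^4-2x^3$ at $x=1$ is $6$, so the tadpole is
determined by
$$
6\tau+\I\big[\tfrac12\tr K^{-1}H'(1)-\tr K_0^{-1}\Pi\cdot T
-N\tr S\,\sigma\cdot T\big]=0 .
$$
By (\ref{H}) and $K\Pi=\Pi K_0$, the first two terms in the brackets equal
$\tr K^{-1}(\Pi\cdot T-\s\cdot T)-2\tr K_0^{-1}\Pi\cdot T$. Summation over
the spin and color projections $n_1,n_2=0,\pm1$ turns this into
\begin{multline*}
\sum_{n_1,n_2}(kn_2+2-n_1n_2)G_{n_1+n_2}-2\sum_{n_2}(kn_2+2)G_{n_2}\\
=4G_0+\sum_\pm\big[(1\pm k)G_{\pm2}\mp kG_{\pm1}\big],
\end{multline*}
whose integral is $4w-16$ by (\ref{mom}). The fermion trace is the
logarithmic derivative in $x$ of $\det(\sigma\cdot\Pi_x-\mu)$. Thus
\begin{equation}
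\tau=\frac{16-4w+N{\cal F}}6,\qquad
{\cal F}=\I\bigg[\sum_{|h|<\ell}
\frac{2hk+2j(j+1)-\mu}{k^2+2hk+\ell^2-\nu^2}+\frac{2j}{k+j-\mu}\bigg].
\label{tau}
\end{equation}
In the two cases needed below, (\ref{I}) gives
\begin{align}
{\cal F}&=by_1+(1-b)y_2 &&\mbox{for } j=\tfrac12,\label{F1}\\
{\cal F}&=4\sum_{|h|<\ell}|h|(\mu\nu-2h^2)+2j(\mu-j)|\mu-j|
&&\mbox{for } \nu=\pm\ell.\label{F2}
\end{align}

\medskip
Let us first consider a quark of arbitrary mass, $b\neq0$. With respect to
$J$ it consists of a vector $V$ and a scalar $\phi$, and
\begin{equation}
\Lambda(p)(V,\phi)=\big(ip\times V+p\,\phi-bV,\ \ p\cdot V-(b+2)\phi\big).
\label{VF}
\end{equation}
The Green's function is
\begin{gather}
S(p)=\frac{Y^{(1)}}{p^2-y_1^2}+\frac{Y^{(2)}}{p^2-y_2^2}
+\frac{2Y^{(3)}}{(p^2-y_1^2)(p^2-y_2^2)},\label{S}\\
Y^{(1)}=\begin{pmatrix}p\cdot\s+b&0\\0&0\end{pmatrix},\quad
Y^{(2)}=\begin{pmatrix}0&p\\p\T&b\end{pmatrix},\quad
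Y^{(3)}=\begin{pmatrix}pp\T&0\\0&0\end{pmatrix}.\notag
\end{gather}
Its residue at the simple pole $p^2=y_s^2$ is $Z_s/b$, where
$Z_1=bY^{(1)}-Y^{(3)}$ and $Z_2=bY^{(2)}+Y^{(3)}$ have rank one. The pole
therefore moves by $-\tr(Z_sM)/b$. We have $\tr Z_1\sigma\cdot T=b^2$ and
$\tr Z_2\sigma\cdot T=b-b^2$. With $\Phi_s=\tr Z_sE$ taken at $p^2=y_s^2$,
the energy shifts are
\begin{equation}
\Delta\eps_1=\frac{g^2\theta}{16\pi\eps_1}\Big[\frac{\Phi_1}b-b\tau\Big],
\qquad
\Delta\eps_2=\frac{g^2\theta}{16\pi\eps_2}
\Big[\frac{\Phi_2}b+(b-1)\tau\Big].
\label{shift}
\end{equation}

To calculate $\Phi_s$, multiply the scalar basis vector by $i$. The matrices
$\sigma_i$ and $T^a$ become imaginary and antisymmetric, so that
$S(p-k)=Y\T$ with $Y=S(k-p)$. The $\Gamma_A$ become an orthonormal basis of
the real symmetric traceless $4\times4$ matrices. Consequently
$\Phi_s=\I[\sum_nG_nF_n]$, where $F_n$ is bilinear in $Z=Z_s$ and $Y$. For
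$Z=\chi\chi^\dagger$ and $Y=\zeta\zeta^\dagger$, it is the squared norm of
the helicity-$n$ component of the symmetric traceless part of
$\chi\otimes\zeta$. We return to the original phase, direct $k$ along the
third axis, and label the vector helicities by $+,3,-$ and the scalar by $0$.
Then
\begin{align*}
F_2&=Z_{++}Y_{++},\\
F_1&=Z_{+3}Y_{+3}+Z_{+0}Y_{+0}+\tfrac12Z_{++}(Y_{33}+Y_{00})
+\tfrac12Y_{++}(Z_{33}+Z_{00}),\\
F_0&=Z_{+-}Y_{+-}+Z_{33}Y_{33}+Z_{30}Y_{30}+Z_{00}Y_{00}
-\tfrac14\tr ZS(p-k)\\
&\quad+\tfrac12(Z_{++}Y_{--}+Z_{--}Y_{++}+Z_{33}Y_{00}+Z_{00}Y_{33}).
\end{align*}
Here $p=(\kappa,0,t)$ and $k-p=(-\kappa,0,\rho)$, with $\kappa^2=p^2-t^2$ and
$\rho=k-t$. The remaining functions are $F_{-n}(k,t)=F_n(-k,-t)$. In this
basis all the matrices are symmetric, $Z_s=\chi_s\chi_s\T$ and
$Y^{(3)}=\zeta\zeta\T$, with
$$
\chi_1=\Big(\frac{b+t}{\sqrt2},\kappa,\frac{b-t}{\sqrt2},0\Big),\quad
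\chi_2=\Big({-\frac\kappa{\sqrt2}},t,\frac\kappa{\sqrt2},b\Big),\quad
\zeta=\Big(\frac\kappa{\sqrt2},\rho,-\frac\kappa{\sqrt2},0\Big).
$$
The other nonzero entries are $Y^{(1)}_{\pm\pm}=b\pm\rho$,
$Y^{(1)}_{\pm3}=-\kappa/\sqrt2$, $Y^{(2)}_{\pm0}=\pm\kappa/\sqrt2$,
$Y^{(2)}_{30}=\rho$ and $Y^{(1)}_{33}=Y^{(2)}_{00}=b$. Let $F_n^{(i)}$ be the
contribution of the numerator $Y^{(i)}$. For $s=1$ we find
$$
\begin{array}{c|ccc}
n&F_n^{(1)}&F_n^{(2)}&F_n^{(3)}\\[.5ex]\hline
2\rule{0pt}{3ex}&\frac12(b+t)^2(b+\rho)&0&\frac14(b+t)^2\kappa^2\\[1ex]
1&\frac14b(b+t)^2+\frac12\kappa^2(\rho-t)&\frac14b(b+t)^2&
\frac14(b+t)^2(b+\rho-t)^2\\[1ex]
0&\frac12b(b^2-t\rho)&\frac12b\kappa^2&
\kappa^2(\frac12t^2+\rho^2-\frac14k^2)
\end{array}
$$
and for $s=2$
{\small
$$
\begin{array}{c|ccc}
n&F_n^{(1)}&F_n^{(2)}&F_n^{(3)}\\[.5ex]\hline
2\rule{0pt}{3ex}&\frac12\kappa^2(b+\rho)&0&\frac14\kappa^4\\[1ex]
1&\frac14\kappa^2(b+2t)+\frac12(b+\rho)(b^2+t^2)&-\frac14b\kappa^2&
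\frac14\kappa^2[b^2+(\rho-t)^2]\\[1ex]
0&\frac14b(2b^2+2t^2+p^2)&\frac14b(3b^2-2p^2+6kt-2t^2)&
\frac12\kappa^4+\rho^2(t^2+\frac12b^2)\\[.5ex]
&&&{}-\frac14(kt-p^2)^2
\end{array}
$$}

The denominators in (\ref{S}) are $(k-p)^2-y_{s'}^2=-2k(t-t_{s'})$, where
$t_{s'}=(k^2+p^2-y_{s'}^2)/(2k)$. We split the integrand into a polynomial in
$t$ and two pole terms $f_{ss'}(k^2)/[(k-p)^2-y_{s'}^2]$. The full integrand
is rational in $k^2$ and $(k-p)^2$ and has only the poles of the propagators.
Hence the poles at $k=0$ cancel between helicities in each of these three
pieces.

The polynomial piece is averaged uniformly over $-p\le t\le p$. Let
$a_q,a'_q,a''_q$ be the coefficients of $t^q$ in
$F_n^{(1)},F_n^{(2)},F_n^{(3)}$. The average is $\sum_nG_n\varphi_n$, where
\begin{align*}
\varphi_n={}&-\frac1{2k}\big[a_3(\tfrac13p^2+t_1^2)+a_2t_1+a_1
+a'_2t_2+a'_1\big]\\
&+\frac1{2k^2}\big[a''_4(\tfrac13p^2+t_1^2+t_1t_2+t_2^2)
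+a''_3(t_1+t_2)+a''_2\big].
\end{align*}
By (\ref{mom}), the integrals $\I[G_n\varphi_n]$ are
$$
\begin{array}{c|ccc}
&n=2&n=1&n=0\\\hline
s=1\rule{0pt}{3ex}&\frac12-\frac54b+\frac5{12}b^2&-\frac13b^2&
\frac w{16}(1+3b-5b^2)\\[1ex]
s=2&-\frac12+\frac16b-\frac5{12}b^2&\frac13(b^2-b)&\frac w{16}(5b^2-9b-1)
\end{array}
$$
We denote their sum over the five helicities by $R_s$.

In the pole terms $Y$ is replaced by $Z_{s'}/b$, so that $f_{21}=f_{12}$.
Writing $8bf_{ss'}=\sum_nG_n\hat F_n$, we obtain from the first two tables
$$
\begin{array}{c|cccc}
ss'&t&\hat F_2&\hat F_1&\hat F_0\\\hline
11\rule{0pt}{3ex}&k/2&2(b+t)^4&0&4\kappa^4\\[1ex]
12&k/2-b/k&2(b+t)^2\kappa^2&\dfrac{4b^2(b+t)^2}{k^2G_1}&
\kappa^2(4b^2+4t^2+8\rho^2-2k^2)\\[2ex]
22&k/2&2\kappa^4&0&4(b^4+2b^2+6b^2t^2+t^4)
\end{array}
$$
The unphysical poles $G_{\pm1}$ have dropped out. Partial fractions in $k^2$
now give
$$
8bf_{ss'}=\pi_{ss'}(k^2)+\frac{Q_{ss'}}{k^2-w^2}
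+\sum_{z=2\pm\sqrt2}\frac z{z-2}\,\frac{U_{ss'}(z)}{k^2-z^2}.
$$
Here $Q$ is $\hat F_0$ at $k=w$, $U(z)$ is $\hat F_2$ at $k=-z$, and
expansion at large $k$ yields
\begin{gather*}
\pi_{11}=\tfrac12k^2+4b^2-8b+3,\qquad
\pi_{22}=\tfrac12k^2+4b^2-4b+3,\\
\pi_{12}=-\tfrac12k^2+2b^2+6b-3 .
\end{gather*}
After the shift $k\to k+p$, the term with $\pi_{ss'}$ integrates to
$y_{s'}P_{ss'}$, where $P_{ss'}=\pi_{ss'}(y_s^2+y_{s'}^2)$. The other terms
are the standard scalar loop, equal to
$(4\pi|p|)^{-1}\arctan[|p|/(m_1+m_2)]$ in ordinary Euclidean units. In our
units, continued to $p^2=y_s^2$, it is $L_s(z+y_{s'})$ or $L_s(w+y_{s'})$,
where
$$
L_s(u)=\int_0^1\frac{u\,dx}{u^2-x^2y_s^2-i0}
=\frac1{2y_s}\ln\frac{u+y_s}{u-y_s},
$$
and the integral fixes the branch of the logarithm. We arrive at
\begin{equation}
\Phi_s=R_s+\frac1{8b}\sum_{s'=1,2}\bigg[y_{s'}P_{ss'}+Q_{ss'}L_s(w+y_{s'})
+\sum_{z=2\pm\sqrt2}\frac{z\,U_{ss'}(z)}{z-2}\,L_s(z+y_{s'})\bigg],
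\label{Phi}
\end{equation}
where
\begin{align*}
R_1&=1-\tfrac52b+\tfrac16b^2+\tfrac w{16}(1+3b-5b^2),\\
R_2&=-1-\tfrac13b-\tfrac16b^2+\tfrac w{16}(5b^2-9b-1).
\end{align*}
The other coefficients are symmetric in $s,s'$. With $t_z=b/z-z/2$, they are
$$
\begin{array}{c|ccc}
ss'&P&Q&U(z)\\\hline
11\rule{0pt}{3ex}&5b^2-8b+3&(2b^2+1)^2&2(b-z/2)^4\\[1ex]
12&b^2+5b-3&-(b-1)^2(3b^2+2b+1)&2(b+t_z)^3(b-t_z)\\[1ex]
22&5b^2-2b+3&(2b^2-1)^2&2(b^2+2b-z^2/4)^2
\end{array}
$$
Equations (\ref{shift}) and (\ref{Phi}), with $\tau$ from (\ref{tau}) and
(\ref{F1}), express the shift of both quark branches in elementary functions.
They are finite at the thresholds $y_s=z+y_{s'}$, where $U_{12}$ vanishes.

\medskip
We now consider the massless points (\ref{m0}) for arbitrary isospin. They
include the value $b=0$ omitted above. Here $\nu=\pm\ell$, and the kernel of
$\Lambda(0)$ is a single multiplet of spin $J_0=j\pm\frac12$, with
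$J_0(J_0+1)=\nu(\nu+1)$. By symmetry $M(0)$ acts on it as a number
$\lambda\delta$. We define
\begin{equation}
m_c=m_0+\frac{g^2}{4\pi}\,\delta .
\label{mc}
\end{equation}

This one number controls all the light branches. Let $m-m_0=O(g^2)$, so that
to one-loop order $M$ and $\nu$ are evaluated at $m_0$, and put
$\eta=2(m-m_c)/\theta$. The function $M(p)$ is analytic near $p=0$, because
the singularity $S(k)=O(k^{-2})$ is integrable and $p$ can be routed through
the gluon line, which has no singularity near the integration contour. By
(\ref{block}), the determinant of $\Lambda+M$ for helicity $|h|<\ell$ is
$2\nu\eta-2hp-p^2+O(g^2p,g^4)$, and for $h=0$ it is even in $p$. For
$\nu=\ell$ and $h=\pm\ell$ the single entry is $\pm p-\eta+O(g^2p)$. Hence,
to order $g^2$, the light branches have
\begin{equation}
m_{\rm eff}=\frac\nu h\,(m-m_c)\quad(0<|h|\le J_0),\qquad
m_{\rm eff}^2=\nu\theta\,(m-m_c)\quad(h=0).
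\label{light}
\end{equation}
They all become massless together, at $m=m_c$. The fermion with $m=m_0$ stays
massless if and only if $\delta=0$.

To calculate $\delta$, we use the states of the multiplet,
$\psi_h=c\up+c'\dn$, where by (\ref{block})
$$
c^2=\frac{\nu+h}{2\nu},\qquad c'^2=\frac{\nu-h}{2\nu},\qquad
cc'=\frac{r_h}{2\nu}.
$$
Let $k$ now be the momentum of the internal fermion, directed along the third
axis. Since $D(-k)=D(k)\T$, the gluon with projections $(n_1,n_2)$ has the
propagator $G_n(k)$, $n=n_1+n_2$, and the vertex $\sigma_{n_1}T_{n_2}$. Here
$\sigma_0=\sigma_3$, $\sigma_{\pm1}=(\sigma_x\pm i\sigma_y)/\sqrt2$, and
likewise for $T$. The vertex takes $\psi_h$ to the following state of
helicity $h'=h+n$:
\begin{align*}
(1,1):&\ \ c'r_{h+1}\up, & (1,0):&\ \ \sqrt2\,c'(h+\tfrac12)\up,\\
(1,-1):&\ \ c'r_h\up, & (0,1):&\ \ (c\,r_h\up-c'r_{h+1}\dn)/\sqrt2,\\
(-1,1):&\ \ c\,r_h\dn, & (0,0):&\ \ c(h-\tfrac12)\up-c'(h+\tfrac12)\dn .
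\end{align*}
Summing the expectation values of the numerator $\Lambda+2\nu$ over the
states with a given $n$, we find
\begin{align*}
W_2&=c'^2r_{h+1}^2(k+h+2+\nu),\\
W_1&=c'^2\Big\{\big[2(h+\tfrac12)^2+\tfrac12(\nu+h)^2\big](k+h+1+\nu)
-\tfrac12r_{h+1}^2(k+3h+1+\nu)\Big\},\\
W_0&=\frac h\nu\big(2h^2+\tfrac14-\nu^2-\nu\big)k
+\nu^3+\frac\nu2-2(\nu+1)h^2+\frac{3h^4}\nu .
\end{align*}
Negative $n$ are obtained by reversing the signs of $h$ and $k$. The trace
over the multiplet does not depend on the direction of $k$, and
$\sigma\cdot T=\mu$ on the multiplet. Therefore
$$
\delta=\mu\tau-\frac1{2J_0+1}\sum_{|h|\le J_0}(I_0+2I_1+2I_2),\qquad
I_n=\I\left[\frac{W_nG_n}{k(k+2h')}\right].
$$

For $n=1,2$ the poles of $G_n$ lie in the left half-plane. Formula (\ref{I})
then gives $I_n=-dW_n/dk$ if $h'\ge0$. If $h'<0$, it gives the additional
term $2|h'|W_n(-2h')/(2hh'+1)$. The quantities needed are
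\begin{gather*}
\frac{d(W_1+W_2)}{dk}=c'^2\,[2h^2+(\nu+1)h+\nu^2],\\
W_1(-2h-2)=c'^2(\nu-h-1)(2h^2+2h+1),\qquad
W_2(-2h-4)=c'^2r_{h+1}^2(\nu-h-2).
\end{gather*}
The average of $h^2$ over the multiplet is $\nu(\nu+1)/3$, so the first line
averages to $\frac23j(j+1)$. For $n=0$, the even part of $W_0/[k(k+2h)]$ is
$W_0(-2h)/(k^2-4h^2)$, whence
$$
I_0=\frac{W_0(-2h)}{2|h|+w},\qquad
W_0(-2h)=\frac{(\nu^2-h^2)(2\nu^2+2h^2+1)}{2\nu}.
$$
We collect these terms and replace $h$ by $-h$ in the additional ones. The
result is
\begin{align}
\delta={}&\mu\tau+\frac43j(j+1)-\frac1{\nu(2J_0+1)}\bigg\{
\sum_{|h|<\ell}\frac{(\nu^2-h^2)(2\nu^2+2h^2+1)(2|h|-w)}{4(2h^2+1)}\notag\\
&+2\sum_{1<h\le J_0}(h-1)(\nu+h)(\nu+h-1)\notag\\
&+2\sum_{2<h\le J_0}
\frac{(h-2)(\nu+h)(\nu+h-1)(\nu+h-2)(\nu-h+1)}{2h(h-2)+1}\bigg\},
\label{delta}
\end{align}
where $h-\ell$ is an integer and $\tau$ is given by (\ref{tau}) and
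(\ref{F2}). For the two lowest isospins this reads
\begin{equation}
\begin{array}{c|cccc}
j&\frac12&\frac12&1&1\\[.7ex]
m_0&\theta/4&-3\theta/4&\theta/2&-\theta\\[.7ex]\hline
{\cal F}\rule{0pt}{3ex}&0&-4&4&-8\\[.7ex]
E(0)&-1-\frac14w&-1+\frac34w&-1-\frac23w&-4+\frac43w\\[.7ex]
\delta&\frac73-\frac1{12}w&N-3+\frac14w&\frac13(2N+11)&\frac43(2N-1)
\end{array}
\label{table}
\end{equation}
where $E(0)$ stands for its value on the massless multiplet.

The first two columns provide a check of (\ref{Phi}), which was obtained by a
different reduction. At $b=-2$ that formula gives $\Phi_2=-4+3w=b^2E(0)$, as
it must. As $b\to0$ its singular terms cancel and leave
$\Phi_1=-2b^2(1+w/4)+o(b^2)$ and $\Phi_2=-2b(1+w/4)+o(b)$. These agree with
the first column, since the traces of $Z_1$ and $Z_2$ over the vector
components are $2b^2$ and $b(b+2)$.

We can now return to the case $m=\theta/4$ of \cite{ZP2}. According to
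(\ref{mc}) and (\ref{table}),
\begin{equation}
m_c=\frac\theta4+\frac{28+i\sqrt2}{48\pi}\,g^2 .
\label{mcq}
\end{equation}
By (\ref{light}), the degenerate level splits. The first branch acquires a
mass of order $g^2$, which changes its energy only at order $g^4$. The second
is shifted already at order $g^2$:
\begin{equation}
\Delta\eps_2=-\frac{28+i\sqrt2}{96\pi}\,\frac{g^2\theta}{|\p|},\qquad
\p^2\gg g^2\theta .
\label{de}
\end{equation}

The average calculated in \cite{ZP2} does vanish, but it is not the energy
shift. For $b=0$ and a nonzero null momentum, the only right or left null
vector of (\ref{VF}) is $V\propto p$, $\phi=0$. The vector block of any
covariant operator that is regular at $p^2=0$ has the form
$M_1+M_2\,p\cdot\s+M_3\,pp\T$. Its average in this state is
$(M_1+M_3p^2)p^2=0$, whatever the dynamics. The normalization factor by which
the average should be divided is proportional to $p\T\s_ip$ and vanishes as
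well. The level is a double root of $\det\Lambda$ with only one eigenvector,
so its shift must be found from the determinant, as in (\ref{light}).

\medskip
Finally, we determine all the cases in which $\delta=0$. The only nonreal
quantity in (\ref{delta}) is $w$, which also enters $\tau$. We use
$$
\frac{(\ell^2-h^2)(2\ell^2+2h^2+1)}{2h^2+1}
=\frac{\ell^2(2\ell^2+1)}{2h^2+1}-h^2,\qquad
\sum_{|h|<\ell}h^2=\frac{\ell(\ell-1)(2\ell-1)}3,
$$
together with $\nu(2J_0+1)=\ell(2\nu+1)$, and obtain
\begin{equation}
{\rm Im}\,\delta=-\sqrt2\;
\frac{\ell(2\ell^2+1)C_\ell-(2\ell-1)(3\ell+1)}{4(2\nu+1)},\qquad
C_\ell=\sum_{|h|<\ell}\frac1{2h^2+1}.
\label{im}
\end{equation}
The numerator equals $-1$ for $\ell=1$ and $0$ for $\ell=\frac32$. Since
$C_2=\frac53$, $C_{5/2}=\frac{56}{33}$ and $C_{\ell+1}>C_\ell$, we have
$C_\ell\ge\frac53$ for all $\ell\ge2$. The numerator then exceeds
$\frac{10}3\ell^3-6\ell^2>0$. Thus $m_c$ is not real for any $j\neq1$, and no
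real adjustment of $m$ or $\theta$ of order $g^2$ can keep such a fermion
massless. For $j=1$ the last two columns of (\ref{table}) apply. We conclude
that, among all $j$, all $N$ and both massless points,
\begin{equation}
\delta=0\quad\mbox{if and only if}\quad j=1,\quad N=\tfrac12,\quad
m_0=-\theta .
\label{iff}
\end{equation}

This exceptional case is supersymmetric. The gauge field and one adjoint
Majorana fermion form the ${\cal N}=1$ Yang-Mills-Chern-Simons theory
\cite{KLL}, in which the variation of the fermion is proportional to
$\sigma\cdot B\,\epsilon$ with a constant spinor $\epsilon$. The Bianchi
identity $\Pi\cdot B=0$ and the field equation $i\,\Pi\times B=-2B$ imply
$$
(\sigma\cdot\Pi+2)\,\sigma\cdot B\,\epsilon=0 .
$$
Hence the supersymmetric value of the mass is $\mu=-2$, that is, $m=-\theta$.
In the constant field $B\ne0$, so supersymmetry is spontaneously broken. The
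massless doublet $\psi^a\propto\sigma_a\epsilon$ is the corresponding
Goldstone fermion \cite{SS}. Supersymmetry was not used in deriving
(\ref{delta}), so the cancellation between the exchange term and the gluon,
ghost and fermion tadpoles in the last column of (\ref{table}) is an
independent check of the calculation. By (\ref{iff}), this goldstino is the
only fermion of the model (\ref{action}) that stays massless at one loop.

\end{document}
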